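\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\begin{document}

\begin{center}
{\LARGE\bf Homogeneity manifolds and\\[2mm] graded vector bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A grading on a manifold can be encoded by a vector field that is linear and diagonal near each of its zeros. If all weights are positive, the field is complete and all orbits come from the zero locus, then the manifold is known to be a graded vector bundle. For weights of both signs, Guarin Escudero and Kotov asked which conditions ensure the same conclusion.

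In this paper we give a necessary and sufficient condition, for manifolds and for supermanifolds: the flow has to be separated, and its orbit manifold has to be an open collar. For a compact zero locus and dimension at least six, the second requirement is homotopical. In dimension five it is not: $\R^5$ carries uncountably many non-isomorphic homogeneity structures that are topologically conjugate to the same linear one.
\end{abstract}

\section{Introduction}

\textsf{Homogeneity manifolds.} Let $E=\bigoplus_{w\ne0}E_w$ be a vector bundle with a decomposition indexed by weights. The grading is recorded by the Euler vector field $\sum w_ix_i\,\partial/\partial x_i$, where $x_i$ is a linear fibre coordinate of weight $w_i$. One can forget the bundle and keep only the vector field. This leads to the notion of a {\it homogeneity manifold}, a manifold $M$ with a vector field $\ep$ that has the above form near each of its zeros, see \cite{GG,GK}. The zeros form a submanifold $Z$, and the normal bundle of $Z$ is a graded vector bundle.

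The signs of the weights matter. When all weights are positive, the flow spreads a small neighbourhood of $Z$ over the whole bundle. When both signs occur, every point of $Z$ is a saddle. Most orbits then stay far from $Z$, and the local model says nothing about them.

\medskip

\noindent\textsf{Linearization problem.} We call $(M,\ep)$ {\it linearizable} if some diffeomorphism identifies it with a graded vector bundle over $Z$ and its Euler vector field. M.~V.~Guarin Escudero and A.~Kotov \cite{GK} posed the open problem of finding the conditions under which this happens. The table below shows where their question stands.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
{\bf Weights} & {\bf Domain} & {\bf Condition for linearization}\\
\hline
all equal to $1$ & global & the flow is complete and\\
or all positive & & all orbits come from $Z$\\
\hline
both signs & formal neighbourhood & none\\
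\hline
both signs & global & ?\\
\hline
\end{tabular}
\end{center}

The first line goes back to J.~Grabowski and M.~Rotkiewicz \cite{GR1,GR2}, who described vector bundles and graded bundles by actions of the multiplicative monoid of real numbers. It is closely related to the theory of Euler-like vector fields \cite{BLM}. In dynamics, the corresponding results linearize a flow on the whole basin of an attractor \cite{LM,EKR}.

The second line is the Batchelor-type theorem for $\mathbb Z$-graded manifolds of A.~Kotov and V.~Salnikov \cite{KS}. In \cite{GK} it is complemented by a theorem that lifts formal morphisms to smooth ones. For saddles, Sternberg's theorem \cite{Ste} gives conditions for a linear form near a single zero. In our setting such a local form is part of the definition.

Our subject is the last line. Two new obstructions appear there. One is dynamical, because an orbit may leave a neighbourhood of $Z$ and return to it. The other is topological, and it comes from the orbits that never approach $Z$.

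\medskip

\noindent\textsf{Main result.} We first single out the {\it separated} homogeneity manifolds by two conditions on the flow, see Definition~\ref{de sep}. These conditions adapt to a flow with zeros the notion of a dispersive flow \cite{AD}. They are also similar to the description of the closure of the graph of a $\mathbb G_m$-action in \cite{DG}. To a separated $(M,\ep)$ we attach a manifold with boundary $W$, the {\it orbit manifold}. Its interior points are the orbits that converge to $Z$ in neither time direction, and its boundary points are the orbits broken at $Z$. We prove that
$$
(M,\ep)\ \text{is linearizable}\iff (M,\ep)\ \text{is separated and}\ W\simeq\partial W\times[0,\infty),
$$
see Theorem~\ref{th main} for the precise statement. Here $\simeq$ denotes a diffeomorphism. The weights are arbitrary real numbers, and $Z$ need not be compact. A homogeneity supermanifold is linearizable exactly when its reduced manifold is.

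For compact $Z$ we say more. Every manifold with the right boundary and no boundaryless component occurs as $W$. If $\dim M\leq3$ or $\dim M\geq6$, the condition on $W$ can be read off from homotopy groups (Theorem~\ref{th compact}). In high dimensions this step uses Siebenmann's open collar theorem. If $\dim M=5$, no such reformulation exists, even for $M=\R^5$ (Theorem~\ref{th five}). In dimension four the criterion itself holds, but we do not discuss a homotopical version.

\section{Homogeneity manifolds}

All manifolds are smooth, Hausdorff and second countable.

\subsection{A graded vector bundle}

\begin{definition}
A {\it graded vector bundle} is a vector bundle $E\to Z$ with a finite decomposition $E=\bigoplus E_w$, where the weights $w$ are non-zero real numbers. Its {\it Euler vector field} $\ep_E$ is the generator of the flow
$$
\lambda_t\Big(\sum v_w\Big)=\sum e^{wt}v_w .
$$
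\end{definition}

Write $E=E_+\oplus E_-$ according to the sign of the weight. Choose a fibre metric in which the $E_w$ are orthogonal. Let $S_\pm\subset E_\pm$ be the unit sphere bundles, and put
$$
\Sigma=S_+\times_ZS_-,\qquad E^\circ=E\setminus(E_+\cup E_-).
$$
Every non-constant orbit in $E_\pm$ crosses $S_\pm$ exactly once, and transversally. So there are unique continuous functions $\rho_\pm:E\to[0,\infty)$ such that $\rho_\pm(v)$ depends only on $v_\pm$, equals $1$ if $v_\pm\in S_\pm$, and
\begin{equation}\label{eq rho}
\rho_+\circ\lambda_t=e^t\rho_+,\qquad \rho_-\circ\lambda_t=e^{-t}\rho_- .
\end{equation}
The function $\rho_\pm$ vanishes exactly where $v_\pm=0$, and it is smooth elsewhere. The product $r=\rho_+\rho_-$ is invariant under the flow.

For $\sigma=(u_+,u_-)\in\Sigma$ and $a,b>0$ we set
$$
v(\sigma,a,b)=\lambda_{\log a}u_++\lambda_{-\log b}u_- .
$$
This is a diffeomorphism $\Sigma\times(0,\infty)^2\to E^\circ$, in which $\rho_+=a$ and $\rho_-=b$. It extends continuously to $a,b\geq0$. The coordinates $(\sigma,r)$ identify the space of orbits in $E^\circ$ with $\Sigma\times(0,\infty)$. Finally, we put
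$$
B=\{\rho_+\leq1,\ \rho_-\leq1\},\qquad U=\{r<1\}.
$$
By (\ref{eq rho}), every orbit in $U$ meets the interior of $B$. Moreover, for any $v\in E$ the times $t$ with $\lambda_tv\in B$ form an interval.

\subsection{Definition of a separated homogeneity manifold}

\begin{definition}
A {\it homogeneity manifold} is a manifold $M$ with a vector field $\ep$ such that every zero of $\ep$ is the origin of a chart in which $\ep=\sum w_ix_i\,\partial/\partial x_i$, with $w_i\in\R$. An {\it isomorphism} is a diffeomorphism that relates the vector fields.
\end{definition}

The zero locus $Z$ is a closed submanifold. The linearization problem can be treated on each component of $M$ separately, and a connected vector bundle has a connected base. Hence {\bf we assume throughout that $M$ and $Z$ are connected and non-empty}.

The linear part of $\ep$ is a diagonalizable endomorphism of $TM|_Z$ with kernel $TZ$. Its other eigenbundles form a graded vector bundle $E\to Z$, and $TM|_Z=TZ\oplus E$. If $(M,\ep)$ is isomorphic to some graded vector bundle, then the differential along the zero section identifies that bundle with $E$.

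Suppose that $\ep$ is complete, with flow $\varphi_t$. We denote by $M^s$ the set of points $x$ for which $\varphi_tx$ converges to a point of $Z$ as $t\to+\infty$. The set $M^u$ is defined in the same way for $t\to-\infty$.

\begin{definition}\label{de sep}
A homogeneity manifold is {\it separated} if $\ep$ is complete and the following conditions hold.
\begin{itemize}
\item[(S1)] The sets $M^s$ and $M^u$ are closed, and $M^s\cap M^u=Z$.
\item[(S2)] If $x_k\to x$, $t_k\to+\infty$ and $\varphi_{t_k}x_k\to y$, then $x\in M^s$ and $y\in M^u$.
\end{itemize}
\end{definition}

\section{Examples of homogeneity manifolds}

\subsection{Example 1}

{\it Graded vector bundles.} For $M=E$ we have $M^s=E_-=\{\rho_+=0\}$ and $M^u=E_+=\{\rho_-=0\}$, which gives (S1). In the situation of (S2), formula (\ref{eq rho}) gives
$$
\rho_+(x)=\lim e^{-t_k}\rho_+(\lambda_{t_k}x_k)=0,\qquad \rho_-(y)=\lim e^{-t_k}\rho_-(x_k)=0 .
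$$
Hence every linearizable homogeneity manifold is separated.

\subsection{Example 2}

{\it Removing a point.} Let $E=\R^d$ have weights of both signs, and let $M=E\setminus\{p\}$ with $p\in E^\circ$. Multiply $\ep_E$ by a positive function that equals $1$ near the origin and makes the field complete on $M$. The old orbit of $p$ splits into two orbits. Take $x$ on the first of them and $y$ on the second. Nearby orbits run from a neighbourhood of $x$ to a neighbourhood of $y$, in times that tend to infinity. So (S2) fails.

\subsection{Example 3}

{\it Removing an orbit.} In the same $E$, with $d\geq3$, remove a whole orbit lying in $E^\circ$. The result is separated, by the argument of Example~1. Its orbit manifold, defined in Section~5, is $\Sigma\times[0,\infty)$ with one interior point removed. By Theorem~\ref{th compact} below, it is not linearizable.

\section{A construction and a useful observation}

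\subsection{Construction}

Let $Z$ be compact and $E_\pm\ne0$. Let $W$ be a manifold with boundary $\Sigma$, such that every component of $W$ meets the boundary. Denote its interior by $N$, and choose a collar $j:\Sigma\times[0,2)\to W$. We glue $U\subset E$ to $N\times\R$ by the rule
$$
v(\sigma,a,b)\sim\big(j(\sigma,ab),\log a\big),\qquad 0<ab<1,
$$
and call the result $M_W$. The flow $\lambda_t$ on $U$ agrees with translation on $N\times\R$, so we obtain a flow on $M_W$.

\begin{lemma}\label{lem constr}
The space $M_W$ is a separated homogeneity manifold with zero locus $Z$ and normal bundle $E$.
\end{lemma}

\begin{proof}
Suppose that a sequence in $U\cap E^\circ$ converges to a point of $E_+\cup E_-$. Then $r\to0$ along it, so its image in $N$ has no limit in $N$. This shows that $M_W$ is Hausdorff. It is connected, because $U$ is connected and meets every component of $N\times\R$. Near the zeros the flow is that of $E$.

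Extend $r$ to a continuous positive function on $N$ by setting it equal to $1$ outside $j(\Sigma\times(0,1))$. At a point $(n,\tau)\in N\times\R$ put $\rho_+=e^\tau$ and $\rho_-=r(n)e^{-\tau}$. In this way $\rho_\pm$ extend continuously to $M_W$. The extensions satisfy (\ref{eq rho}) and have zero sets $E_\mp$. Now the argument of Example~1 applies.
\end{proof}

\subsection{A useful observation}

We call a manifold $W$ an {\it open collar} if $W\simeq\partial W\times[0,\infty)$. We shall use the uniqueness of collars in the following form, which follows from \cite[Lemma 6.1]{Mu} and is valid for a non-compact boundary. {\it If $W$ is an open collar and $j$ is any collar of $\partial W$, then there is a diffeomorphism $\partial W\times[0,\infty)\to W$ that agrees with $j$ near $\partial W\times\{0\}$.}

The next lemma recognizes an open collar from its interior. Its proof is a version of Brown's monotone union argument \cite{Br2}.

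\begin{lemma}\label{lem collar}
Let $W$ be a manifold with compact boundary and interior $N$. Suppose that $N\simeq Y\times(0,\infty)$ for a closed manifold $Y$, and let $s$ be the second coordinate. Suppose also that a sequence in $N$ eventually enters every neighbourhood of $\partial W$ if and only if $s$ tends to $0$ along it. Then $W$ is an open collar.
\end{lemma}

\begin{proof}
Put $s=0$ on $\partial W$. Then $s$ is continuous, and the sets $\{s\leq a\}$ form a base of neighbourhoods of $\partial W$. Let $c:\partial W\times[0,\infty)\to W$ be a collar with open image, let $n>0$, and let $K\subset W$ be compact. We construct another such collar $c'$ that equals $c$ on $\partial W\times[0,n]$ and contains $K$ in its image.

Choose $a>0$ such that $\{s\leq2a\}$ lies in the image of $c$. A compactly supported reparametrization of the second variable of $c$ gives a diffeomorphism $f$ of $W$ that preserves the image of $c$ and satisfies
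$$
f\big(c(\partial W\times[0,n])\big)\subset\{s\leq a\}.
$$
A reparametrization of $s$ gives a diffeomorphism $h$ of $W$ that is the identity on $\{s\leq a\}$ and satisfies $h(\{s\leq2a\})\supset f(K)$. Then $c'=f^{-1}hfc$ has both properties.

Now exhaust $W$ by compact sets $K_i$. Repeating this step, we obtain collars $c_i$ and numbers $n_i\uparrow\infty$ such that $c_{i+1}=c_i$ on $\partial W\times[0,n_i]$ and $K_i\subset c_{i+1}(\partial W\times[0,n_{i+1}])$. The limit of the $c_i$ is a diffeomorphism onto $W$.
\end{proof}

\section{The orbit manifold}

\subsection{Preliminaries}

Close to $Z$ there is no obstruction. The following statement is a smooth counterpart of the Batchelor-type theorem in \cite{KS}.

\begin{proposition}\label{prop local}
For any homogeneity manifold there are a neighbourhood $V$ of the zero section of $E$ and an open embedding $\psi:V\to M$ that is the identity on $Z$ and relates $\ep_E$ to $\ep$.
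\end{proposition}

\begin{proof}
The idea is to average the local linear charts, using a partition of unity that consists of functions of weight zero. The details are in the Appendix.
\end{proof}

\subsection{An invariant tubular neighbourhood}

\begin{definition}
A {\it tube} for $(M,\ep)$ consists of a metric on $E$ as in Section~2.1 and an open embedding $\Psi:U\to M$ that is the identity on $Z$ and satisfies $\Psi\circ\lambda_t=\varphi_t\circ\Psi$ for all $t$.
\end{definition}

The image of a tube is an invariant neighbourhood of $Z$. It therefore contains $M^s$ and $M^u$, and we have $\Psi(E_-)=M^s$ and $\Psi(E_+)=M^u$.

\begin{proposition}\label{prop tube}
Every separated homogeneity manifold has a tube.
\end{proposition}

\begin{proof}
Take $\psi$ from Proposition~\ref{prop local}, and scale the metric by a function on $Z$ so that $B\subset V$. For a function $\delta:Z\to[0,1]$ define the sets of exit and entry points of $B$:
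$$
\Out(\delta)=\psi\{\rho_+=1,\ r\leq\delta\},\qquad \In(\delta)=\psi\{\rho_-=1,\ r\leq\delta\}.
$$
For continuous $\delta$, their parts over a compact subset of $Z$ are compact. Note that $\Out(0)\subset M^u\setminus Z$ and $\In(0)\subset M^s\setminus Z$.

\smallskip\noindent{\bf Step 1, saturations of compact sets.} Let $K$ be a compact set disjoint from $M^s$. Then $K^+=\bigcup_{t\geq0}\varphi_tK$ is disjoint from $M^s$. It is also closed. Indeed, if $x_k\in K$, $t_k\geq0$ and $\varphi_{t_k}x_k$ converges, then the $t_k$ are bounded by (S2). In the same way, if $K$ is disjoint from $M^u$, then $K^-=\bigcup_{t\leq0}\varphi_tK$ is closed and disjoint from $M^u$.

\smallskip\noindent{\bf Step 2, orbits do not return.} We claim that there is a smooth function $\delta:Z\to(0,1]$ such that
\begin{equation}\label{eq noreturn}
\varphi_t\big(\Out(\delta)\big)\cap\In(\delta)=\emptyset\qquad\text{for all }t\geq0 .
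\end{equation}
By (S1) there is a continuous function $\delta_0:Z\to(0,1]$ such that $\Out(\delta_0)$ misses $M^s$ and $\In(\delta_0)$ misses $M^u$. Exhaust $Z$ by compact sets $Z_i$, $i\geq1$, each contained in the interior of the next, and put $Z_0=\emptyset$. Let $O_i$ and $I_i$ be the parts of $\Out(\delta_0)$ and $\In(\delta_0)$ over $Z_i$.

By Step~1, the closed set $O_i^+$ misses $\In(0)$, and the closed set $I_i^-$ misses $\Out(0)$. By compactness there is a constant $\delta_i\in(0,1]$ such that the part of $\In(\delta_i)$ over $Z_i$ misses $O_i^+$, and the part of $\Out(\delta_i)$ over $Z_i$ misses $I_i^-$. Choose a smooth positive function $\delta\leq\delta_0$ with $\delta\leq\delta_i$ on $Z_i\setminus Z_{i-1}$ for all $i$.

Suppose that a forward orbit leads from a point of $\Out(\delta)$ over $z$ to a point of $\In(\delta)$ over $z'$. Take the least $i$ such that $z,z'\in Z_i$. Then $\delta(z)\leq\delta_i$ or $\delta(z')\leq\delta_i$, and either case contradicts the choice of $\delta_i$. This proves (\ref{eq noreturn}).

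\smallskip\noindent{\bf Step 3, extension along the flow.} On $U_\delta=\{r<\delta\}$ put
$$
\Psi(\lambda_tv)=\varphi_t\psi(v),\qquad v\in B\cap U_\delta .
$$
Each orbit in $U_\delta$ meets $B$ during a single interval of time, so $\Psi$ is well defined. It is an equivariant local diffeomorphism. To prove that it is injective, it is enough to show the following: if $v_1,v_2\in B\cap U_\delta$ and $\varphi_t\psi(v_1)=\psi(v_2)$ with $t\geq0$, then $\lambda_tv_1=v_2$.

If $\lambda_sv_1\in B$ for all $s\in[0,t]$, this follows from the injectivity of $\psi$. Otherwise the orbit of $v_1$ exits $B$ at a time $\tau<t$, and $\psi(\lambda_\tau v_1)\in\Out(\delta)$. If $\lambda_{-s}v_2\in B$ for all $s\in[0,t-\tau]$, then $\psi(\lambda_\tau v_1)=\psi(\lambda_{\tau-t}v_2)$, and again $\lambda_tv_1=v_2$. In the remaining case we have $\psi(\lambda_{-\tau'}v_2)\in\In(\delta)$ for some $\tau'<t-\tau$. This point is the image of $\psi(\lambda_\tau v_1)$ under $\varphi_{t-\tau-\tau'}$, contrary to (\ref{eq noreturn}).

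Finally, multiply the inner product on each $E_w$ with $w>0$ by $\delta^{-2w}$. This replaces $\rho_+$ by $\rho_+/\delta$, and hence turns $U_\delta$ into $U$.
\end{proof}

\subsection{Construction of $W$}

Let $(M,\ep)$ be separated, and put $M^\circ=M\setminus(M^s\cup M^u)$. This set is open by (S1). By (S2) the action of $\R$ on it is proper, and hence also free. Thus
$$
N=M^\circ/\R
$$
is a manifold, and $M^\circ\to N$ is a principal $\R$-bundle, necessarily trivial. A tube induces an open embedding $j:\Sigma\times(0,1)\to N$.

\begin{definition}
The {\it orbit manifold} $W$ associated with a tube is obtained by gluing $\Sigma\times[0,1)$ to $N$ along $j$.
\end{definition}

\begin{proposition}\label{prop W}
The space $W$ is a manifold with boundary $\Sigma$ and interior $N$.
\end{proposition}

\begin{proof}
Only the Hausdorff property needs a proof. If it fails, there is a sequence $(\sigma_k,r_k)\to(\sigma,0)$ such that $j(\sigma_k,r_k)$ converges in $N$. The points $x_k=\Psi(v(\sigma_k,1,r_k))$ converge to a point $x\in M^u\setminus M^s$. There are also times $t_k$ such that $\varphi_{t_k}x_k$ converges to a point $y\in M^\circ$. Passing to a subsequence, we may assume that $t_k$ has a limit in $[-\infty,+\infty]$.

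A finite limit gives $y\in M^u$. By (S2), the limit $+\infty$ gives $x\in M^s$, and the limit $-\infty$ gives $y\in M^s$. All three cases are impossible.
\end{proof}

The manifold $N$ does not depend on the tube. For the manifold $M_W$ of Section~4.1 with its evident tube, we recover the given $W$.

\section{Linearization}

\subsection{Extension of a tube}

\begin{proposition}\label{prop glue}
Let $(M,\ep)$ be separated. If the orbit manifold of some tube is an open collar, then $(M,\ep)$ is linearizable.
\end{proposition}

\begin{proof}
By the uniqueness of collars, there is a diffeomorphism $\kappa:\Sigma\times[0,\infty)\to W$ that agrees with $j$ near $\Sigma\times\{0\}$. The projection $\Sigma\to Z$ is proper. Hence $\kappa=j$ on $\{r<3\delta\}$ for some smooth function $\delta:Z\to(0,1/3)$.

The principal bundles $E^\circ\to\Sigma\times(0,\infty)$ and $M^\circ\to N$ are trivial, so $\kappa$ lifts to an equivariant diffeomorphism $\Phi_0:E^\circ\to M^\circ$. On $\{0<r<3\delta\}$ the maps $\Phi_0$ and $\Psi$ induce the same map of orbit spaces. Therefore $\Psi(v)=\varphi_{g(v)}\Phi_0(v)$ on this set, for a smooth invariant function $g$.

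Multiplying $g$ by a cut-off function of $r/\delta$, we obtain a smooth invariant function $\tilde g$ on $E^\circ$ that equals $g$ for $r<\delta$ and vanishes for $r>2\delta$. Put
$$
\Phi(v)=\varphi_{\tilde g(v)}\Phi_0(v)\quad\text{on }E^\circ,\qquad\Phi=\Psi\quad\text{on }\{r<\delta\}.
$$
The two formulas agree on the overlap and define an equivariant local diffeomorphism $E\to M$. It maps $E^\circ$ bijectively onto $M^\circ$, and $E_+\cup E_-$ bijectively onto $M^u\cup M^s$. So $\Phi$ is an isomorphism.
\end{proof}

\subsection{Supermanifolds}

A {\it homogeneity supermanifold} is a supermanifold $\mathcal M$ with an even vector field $\ep$ that is linear and diagonal, in suitable even and odd coordinates, near every zero of the reduced field. Its reduced manifold $M$ is a homogeneity manifold. The normal bundle of $Z$ in $\mathcal M$ is $E\oplus\Pi F$, where $F=\bigoplus F_w$ and the odd weight $w=0$ is allowed. Let $\mathcal E$ be the total space of this bundle with its Euler vector field. It is a graded vector superbundle over its zero locus $\Pi F_0$. We call $\mathcal M$ {\it linearizable} if it is isomorphic to $\mathcal E$.

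Recall that an even vector field has a flow, and that this flow is complete whenever the reduced field is complete \cite{GW}.

\begin{proposition}\label{prop super}
A homogeneity supermanifold is linearizable if and only if its reduced manifold is linearizable.
\end{proposition}

\begin{proof}
An isomorphism of supermanifolds induces an isomorphism of reduced manifolds. For the converse, identify $M$ with $E$. In the Appendix we show that over a neighbourhood of $Z$ there is an isomorphism $\psi$ from $\mathcal E$ to $\mathcal M$ that relates the vector fields and reduces to the identity. Choose the metric so that this neighbourhood contains $B$. As in Step~3 of the proof of Proposition~\ref{prop tube}, the flows extend $\psi$ to an equivariant isomorphism
$$
\Psi:\mathcal E|_U\to\mathcal M|_U ,
$$
which again reduces to the identity.

We extend $\Psi$ with the help of a second grading. Let $\eta$ be the linear vector field on $\mathcal E$ obtained by replacing each weight $w$ by $|w|$. It commutes with the Euler vector field. The flow of the reduced field $\eta_0$ multiplies $r$ by $e^{2s}$ in time $s$.

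Lift $\log\rho_+$ to an even function on $\mathcal M|_{E^\circ}$, and let $\mathcal S$ be its zero locus. This hypersurface is transversal to $\ep$ and meets each reduced orbit once. Thus the flow identifies $\mathcal M|_{E^\circ}$ with $\mathcal S\times\R$, and $\ep$ with $\partial/\partial t$. In this product the coefficients of $\eta_0$ do not depend on $t$. Using a partition of unity on $\mathcal S$, we lift $\eta_0$ to an even vector field $\tilde\eta$ with the same property. We also choose an even function $\chi$ on $\mathcal S$ that equals $1$ for $r<1/2$ and vanishes for $r>3/4$. Then
$$
\eta'=\chi\,\Psi_*\eta+(1-\chi)\,\tilde\eta
$$
extends to a vector field on all of $\mathcal M$. It commutes with $\ep$, reduces to $\eta_0$, and equals $\Psi_*\eta$ over $\{r<1/2\}$. In particular, it is complete.

Denote the flows of $\eta$ and $\eta'$ by $\mu_s$ and $\mu'_s$. For $s\geq0$ consider the equivariant isomorphism
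$$
\mu'_s\circ\Psi\circ\mu_{-s}\qquad\text{over }\{r<e^{2s}/2\}.
$$
The backward flow of $\eta_0$ preserves $\{r<1/2\}$, and over this set $\Psi$ relates $\eta$ to $\eta'$. Hence these isomorphisms agree for different $s$. Together they give an isomorphism $\mathcal E\to\mathcal M$.
\end{proof}

\subsection{The criterion}

We can now answer the question of \cite{GK}.

\begin{theorem}\label{th main}
A homogeneity manifold is linearizable if and only if it is separated and the orbit manifold of some tube is an open collar. A homogeneity supermanifold is linearizable if and only if its reduced manifold has these two properties.
\end{theorem}

\begin{proof}
A graded vector bundle is separated by Example~1. The orbit manifold of its evident tube is $\Sigma\times[0,\infty)$. The converse is Proposition~\ref{prop glue}, and the last statement follows from Proposition~\ref{prop super}.
\end{proof}

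If all weights have the same sign, then $\Sigma$ is empty. In this case the condition on $W$ says that every orbit converges to $Z$ in the appropriate time direction, as in the first line of our table.

\subsection{The case of a compact zero locus}

Let $Z$ be compact. We say that a sequence of orbits {\it approaches $Z$} if every neighbourhood of $Z$ meets all but finitely many of them.

We use the open collar theorem of Siebenmann \cite{Si} in the following form. {\it A connected one-ended smooth manifold $W$ of dimension at least $5$ with compact boundary is an open collar if $\partial W\to W$ is a homotopy equivalence, the fundamental group is stable at infinity, and $\pi_1(\infty)\to\pi_1(W)$ is an isomorphism.}

\begin{theorem}\label{th compact}
Let $(M,\ep)$ be separated, let $Z$ be compact, and let $W$ be the orbit manifold of an arbitrary tube. The following conditions are equivalent.
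\begin{enumerate}
\item $(M,\ep)$ is linearizable.
\item There are a closed manifold $Y$ and a diffeomorphism $N\simeq Y\times(0,\infty)$ under which a sequence of orbits approaches $Z$ exactly when its second coordinate tends to $0$.
\item $W$ is an open collar.
\end{enumerate}
If $\dim M\leq3$, they are equivalent to
\begin{enumerate}
\item[4.] The inclusion $\partial W\to W$ is a homotopy equivalence.
\end{enumerate}
If $\dim M\geq6$, they are equivalent to
\begin{enumerate}
\item[5.] Condition $4$ holds, and each component $W'$ of $W$ has one end, at which the fundamental group is stable and maps isomorphically to $\pi_1(W')$.
\end{enumerate}
\end{theorem}

\begin{proof}
For small $c$, the sets $\Psi\{\rho_+<c,\ \rho_-<c\}$ form a base of neighbourhoods of $Z$. The orbits in $M^\circ$ that meet such a set are those in $j(\Sigma\times(0,c^2))$. Thus a sequence in $N$ approaches $Z$ exactly when it eventually enters every neighbourhood of $\partial W$.

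Applied to $E$ with its evident tube, this remark shows that $1$ implies $2$, with $Y=\Sigma$. Applied to the given tube, together with Lemma~\ref{lem collar}, it shows that $2$ implies $3$. By Proposition~\ref{prop glue}, $3$ implies $1$.

An open collar satisfies $4$ and $5$. If $\dim M\geq6$, then $\dim W\geq5$, and $5$ implies $3$ by Siebenmann's theorem. Let $\dim M\leq3$ and assume $4$. Then each component of $W$ has a connected non-empty boundary. A connected curve with exactly one boundary point is a half-line. If the component is a surface, we cap its boundary circle with a disc. The result is a contractible surface without boundary, that is, a plane. So the component is a half-open annulus.
\end{proof}

\noindent{\bf Corollary.} {\it Let $M$ be contractible and separated, with a single zero and weights of both signs. If $\dim M\leq3$, then $(M,\ep)$ is linearizable. If $\dim E_+\geq3$ and $\dim E_-\geq3$, then $(M,\ep)$ is linearizable if and only if $W$ is simply connected at infinity.}

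\begin{proof}
Cover $M$ by $\Psi(U)$ and $M^\circ$. The first set is contractible, since $U$ is star-shaped. The second is homotopy equivalent to $W$, and the intersection is homotopy equivalent to $\Sigma$. By the Mayer--Vietoris sequence, $\Sigma\to W$ is a homology equivalence. In dimension at most three this is enough for the argument above, because an acyclic surface without boundary is a plane.

In the second case $\Sigma$ is simply connected, and then so is $W$ by van Kampen's theorem. Hence Condition~$4$ holds by Whitehead's theorem, and we apply Condition~$5$.
\end{proof}

\subsection{Dimension five}

In dimension five, Condition~$5$ is no longer sufficient. The reason is the well-known fact that an exotic $\R^4$ becomes standard after multiplication by $\R$.

\begin{theorem}\label{th five}
Let $E=\R^5$ have one positive and four negative weights. There are uncountably many pairwise non-isomorphic separated homogeneity structures on the standard $\R^5$ with the following properties. Each of them has a single zero, whose weights are those of $E$. Each satisfies Condition~$5$ of Theorem~\ref{th compact}, and its flow is conjugate to $\lambda_t$ by a homeomorphism.
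\end{theorem}

\begin{proof}
Here $\Sigma=S^3\sqcup S^3$. Let $X$ be a smooth manifold homeomorphic to $\R^4$. Denote by $D_a\subset\R^4$ the closed ball of radius $a$, and choose a smooth embedding $e:D_4\to X$. Put
$$
W_X=\big(S^3\times[0,\infty)\big)\sqcup\big(X\setminus e(\operatorname{int}D_1)\big).
$$
On the first component we take the standard collar, and on the second the collar $j(u,r)=e((1+r)u)$. Lemma~\ref{lem constr} gives a separated homogeneity manifold $M_X=M_{W_X}$.

By the generalized Schoenflies theorem \cite{Br1}, the complement of $e(\operatorname{int}D_3)$ in the one-point compactification of $X$ is a topological ball. Hence $e|_{D_3}$ extends to a homeomorphism $\R^4\to X$. This gives a homeomorphism $\Sigma\times[0,\infty)\to W_X$ that respects the collars. It follows that Condition~$5$ holds and that there is an equivariant homeomorphism $E\to M_X$. A smooth manifold homeomorphic to $\R^5$ is diffeomorphic to $\R^5$ \cite{St}. Thus $M_X\simeq\R^5$.

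By a theorem of Taubes \cite{T}, there are uncountably many diffeomorphism types of $X$. It remains to show that only countably many of them can give the same isomorphism class of $M_X$.

Fix $X$, and suppose that $M_{X'}$ is isomorphic to $M_X$. Comparing the manifolds $N$, we see that $X'\setminus\{\mathrm{pt}\}$ is diffeomorphic to a manifold $P$, which is either $X\setminus\{\mathrm{pt}\}$ or $S^3\times\R$. For each of these two manifolds, fix an exhaustion by compact submanifolds $K_i$ of codimension zero. Let $D\subset X'$ be a small closed ball around the puncture, and choose $i$ such that $\partial D\subset\operatorname{int}K_i$. Then $X'$ is obtained by gluing the compact smooth manifold $D\cup K_i$ to a union of components of $P\setminus\operatorname{int}K_i$, along their boundary.

There are countably many choices of $i$ and of these components. There are countably many compact smooth manifolds up to diffeomorphism, and countably many gluing maps up to isotopy. So there are only countably many possibilities for $X'$.
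\end{proof}

\section{Appendix}

Here we prove Proposition~\ref{prop local} and the version of it that was used in Proposition~\ref{prop super}.

\medskip

\noindent{\bf Proof of Proposition \ref{prop local}.} Take a chart in which $\ep$ is linear and diagonal. Denote by $z$ its coordinates of weight zero and by $x_i$ the others. The formula
$$
(z,x)\mapsto\sum x_i\,\frac{\partial}{\partial x_i}\Big|_{(z,0)}
$$
defines a map from this chart to $E$. It relates $\ep$ to $\ep_E$ and is the identity on $Z$. Its differential along $Z$ is the identity of $TZ\oplus E$. Choose a locally finite family of such charts covering $Z$, with maps $\theta_a$. Choose also a subordinate partition of unity $\chi_a$ on $Z$ with compact supports.

Let $\pi:E\to Z$ be the projection. The function $\chi_a\circ\pi\circ\theta_a$ is annihilated by $\ep$. On a sufficiently small neighbourhood of $Z$, all these functions extend smoothly by zero and have a positive sum. Dividing by this sum, we obtain functions $m_a$ with $\ep(m_a)=0$ and $\sum m_a=1$.

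Embed $Z$ in $\R^n$, and let $q$ be a retraction of a tubular neighbourhood onto $Z$. Realize each $E_w$ as a subbundle of $Z\times\R^{n_w}$, with fibrewise projections $p_w(z):\R^{n_w}\to(E_w)_z$. This gives an embedding
$$
\iota:E\to\R^n\times\bigoplus_w\R^{n_w}.
$$
We give $\R^n$ the weight $0$ and $\R^{n_w}$ the weight $w$. Then $\iota$ is equivariant, and so is the retraction
$$
Q\big(y,(v_w)\big)=\big(q(y),(p_w(q(y))v_w)\big)
$$
of a neighbourhood of $\iota(E)$ onto $E$. Near $Z$ put
$$
\Theta=Q\Big(\sum_am_a\cdot(\iota\circ\theta_a)\Big).
$$
Since the $m_a$ have weight zero, $\Theta$ relates $\ep$ to $\ep_E$. All the maps $\iota\circ\theta_a$ have the same values and the same differentials along $Z$, and $\sum dm_a=0$. Hence $\Theta$ is the identity on $Z$, and its differential along $Z$ is the identity. It therefore restricts to a diffeomorphism from a neighbourhood of $Z$ in $M$ onto a neighbourhood of $Z$ in $E$. We take $\psi=\Theta^{-1}$. \hfill$\Box$

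\medskip

\noindent{\bf The version for supermanifolds.} Let the reduced manifold of $\mathcal M$ be identified with $E$. Take a chart $(y,\xi)$ of $\mathcal M$ in which $\ep$ is linear and diagonal, with even coordinates $y$ and odd coordinates $\xi$. Base coordinates and homogeneous linear fibre coordinates of $E$ are homogeneous functions of $y$. The same functions of $y$ are homogeneous on $\mathcal M$, and together with $\xi$ they form a new chart. So we can choose local maps $\theta_a$ from $\mathcal M$ to $\mathcal E$, with the properties used above, that all reduce to the identity of $E$.

Now repeat the preceding proof, embedding the bundles $\Pi F_w$ in trivial odd bundles of weight $w$. The resulting map $\Theta$ relates the vector fields and reduces to the identity. Its differential along $Z$ is the identity. By the inverse function theorem for supermanifolds, it is an isomorphism over a neighbourhood of $Z$. \hfill$\Box$

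\end{document}
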